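\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nonlinear wave equations in an exterior domain]
{A short proof of global existence and decay for nonlinear wave equations
in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35L70; Secondary 35L20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katayama and Kubo on global existence
and pointwise decay for multiple speed systems of wave equations with the null
condition outside an obstacle. Interpolation absorbs the loss of derivatives,
so that a rough polynomial bound for the energy suffices. All the decay
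estimates needed for the free wave equation are read off from one integral
formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a domain with smooth boundary whose complement
${\mathcal O}$, the obstacle, is compact. Given speeds $c_1,\dots,c_N>0$, we
write $\dal_i=\pa_t^2-c_i^2\Delta$ and study the mixed problem
\begin{align}
\label{eq} &\dal_i u_i=F_i(u,U)\quad(1\le i\le N)
   &&\text{in }(0,\infty)\times\Omega,\\
\label{bc} &u=0 &&\text{on }(0,\infty)\times\pa\Omega,\\
\label{ic} &u(0,\cdot)=\ve\phi,\quad \pa_tu(0,\cdot)=\ve\psi &&\text{in }\Omega,
\end{align}
with $\phi,\psi\in C_0^\infty(\overline\Omega;\R^N)$ and $\ve>0$. Here
$\pa=(\pa_0,\dots,\pa_3)=(\pa_t,\nabla)$, and $U=(U_1,\dots,U_N)$ collects the
derivatives $U_j=(\pa u_j,\nabla\pa u_j)$. The function $F$ is smooth, not
necessarily linear in $\nabla\pa u$, and
\begin{equation}\label{F}
F_i(u,U)=Q_i(U)+O(|u|^3+|U|^3)
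\end{equation}
near the origin, where $Q_i$ is a quadratic form. Hyperbolicity is imposed
through the matrices
$\gamma^{ab}=\bigl(\pa F_i/\pa(\pa_a\pa_bu_j)\bigr)_{i,j}$, where
$1\le a\le3$ and $0\le b\le 3$:
\begin{equation}\label{sym}
\text{each $\gamma^{ab}$ is symmetric, and $\gamma^{ab}=\gamma^{ba}$ for $b\ge1$.}
\end{equation}

With a single speed and no obstacle, small solutions may blow up (John
\cite{Joh81}), but they are global under the null condition (Klainerman
\cite{Kla86}, Christodoulou \cite{Chr86}). Keel -- Smith -- Sogge \cite{KSS02G}
proved the corresponding result outside star-shaped obstacles. Several speeds
and trapping obstacles were treated by Metcalfe -- Sogge \cite{MS05}, and
Metcalfe -- Nakamura -- Sogge \cite{MNS05} allowed general cubic terms
containing $u$ itself. Katayama -- Kubo \cite{KK} reproved the last result
without the scaling operator, and obtained the decay estimates
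\begin{align}
\label{std0}
&|u_i(t,x)|\le C\ve(1+t+|x|)^{-1}
 \log\Bigl(1+\frac{1+c_it+|x|}{1+|c_it-|x||}\Bigr),\\
\label{std1}
&|\pa u_i(t,x)|\le C\ve(1+|x|)^{-1}(1+|c_it-|x||)^{-1}.
\end{align}
Their argument, written out for semilinear systems, runs through three energy
estimates and four rounds of pointwise estimates. It relies on weighted
$L^\infty$ estimates from \cite{KY01, KaY06, KK08}. Other simplified proofs of
global existence, by weighted energy estimates and the scaling operator, are
due to Metcalfe -- Sogge \cite{MS07} and Lindblad -- Nakamura -- Sogge
\cite{LNS}. These concern nonlinearities independent of $u$, and their
theorems do not include \eqref{std0} and \eqref{std1}.

Our purpose is to prove the whole theorem of \cite{KK} by a shorter route.
There are two simplifications.

The first is that we never improve the energy estimate. The standard energy
inequality bounds about $2k$ derivatives of $u$ by $C\ve(1+t)^2$. The exponent
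does not depend on $k$. Hence, for large $k$, interpolation with the decay
assumed for $k$ derivatives gives the same decay for a prescribed number of
further derivatives, up to a factor $(1+t+|x|)^{1/4}$. Two applications of one
linear estimate then remove this factor.

The second concerns that linear estimate. We write the solution of the free
wave equation as an integral of circular means of the source over a
characteristic rectangle. Differentiating this formula gives the decay of the
gradient and of the tangential derivative at the same time. Consequently no
weighted decay estimate has to be quoted. Apart from local solvability, we use
only textbook facts: Kirchhoff's formula, elliptic regularity, and the Sobolev
and Gagliardo--Nirenberg inequalities.

Several ideas are borrowed. The treatment of the null condition by a pointwise
bound for $\pa_t+c_i\pa_r$, and the form of the norm in the continuity
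argument, come from \cite{KK08, KK}. Weighted estimates by the integral formula
go back to John \cite{Joh79}. The use of rotations to gain decay for the
gradient, and the types of weights, are found in \cite{Kov87, KY01, KaY06}. The
obstacle is handled by the cut-off method of Shibata -- Tsutsumi \cite{ST86},
with cut-offs in time as in \cite{KSS02A} and truncated vector fields as in
\cite{MS05}. Interpolation between a decaying low norm and a growing high norm
is familiar from Nash--Moser arguments such as \cite{Kla80}.

The hypotheses are as follows.

\begin{definition}
{\rm(i)} The obstacle is {\bf admissible} if there is an integer $\ell\ge0$
such that, for all $c>0$ and $R,R'>1$, there are $C,\kappa>0$ for which
\begin{multline}\label{LED}
\sum_{|\alpha|\le1}\|\pa^\alpha v(t)\|_{L^2(\Omega\cap\{|x|<R'\})}\\
\le Ce^{-\kappa t}\bigl(\|v(0)\|_{H^{\ell+1}(\Omega)}
+\|\pa_tv(0)\|_{H^\ell(\Omega)}\bigr)
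\end{multline}
whenever $v\in C^\infty([0,\infty)\times\overline\Omega)$ solves
$\pa_t^2v=c^2\Delta v$, vanishes on $\pa\Omega$, and has initial data vanishing
for $|x|\ge R$.

{\rm(ii)} The data satisfy the {\bf compatibility condition} to infinite order
if all the functions $\pa_t^ju(0,\cdot)$, computed formally from \eqref{eq} and
\eqref{ic}, vanish on $\pa\Omega$.

{\rm(iii)} $F$ satisfies the {\bf null condition} if, for each $i$, we have
$Q_i(U)=0$ whenever
\[
U_j=\bigl((\mu_jX_b)_b,(\nu_jX_aX_b)_{a,b}\bigr)\ \text{ if }c_j=c_i,
\qquad U_j=0\ \text{ if }c_j\ne c_i,
\]
with $\mu_j,\nu_j\in\R$ and $X\in\R^4$ such that
$X_0^2=c_i^2(X_1^2+X_2^2+X_3^2)$.
\end{definition}

Non-trapping obstacles are admissible, and so are the trapping obstacles of
Ikawa \cite{Ika82}.

\begin{theorem}[Katayama -- Kubo \cite{KK}]\label{main}
Let ${\mathcal O}$ be admissible, let the data satisfy the compatibility
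condition to infinite order, and let $F$ satisfy the null condition. Then there
is $\ve_0>0$ such that, for $0<\ve<\ve_0$, the problem \eqref{eq}--\eqref{ic}
has a unique solution $u\in C^\infty([0,\infty)\times\overline\Omega;\R^N)$.
It obeys \eqref{std0} and \eqref{std1}.
\end{theorem}

We have spelled out two conventions which are implicit in the hypotheses of
the arXiv text of \cite{KK}, and explicit in \cite{MNS05}. One is that $Q_i$
does not involve $u$. This is used from the start of \cite[Section 5]{KK}, and
without it blow-up occurs even for the Cauchy problem \cite{Oht03}. The other
is that the symmetry in \eqref{sym} includes $b=0$. Without it the system need
not be hyperbolic.

Section 2 fixes the notation, and Section 3 lists standard tools, two of which
are proved in the appendix. Section 4 contains the linear decay estimates, and
Section 5 the proof of Theorem \ref{main}.

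\section{Notation}

After a dilation of $(t,x)$ we have ${\mathcal O}\subset\{|x|<1\}$. We write
$x=r\omega$ with $r=|x|$, and set $\jb{x}=\sqrt{1+r^2}$,
$\Omega_R=\Omega\cap\{r<R\}$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$. We fix a
smooth radial function $\chi$ with $\chi=0$ for $r\le1$ and $\chi=1$ for
$r\ge2$. The notation $f\lesssim g$ means $f\le Cg$, and $f\simeq g$ means
$f\lesssim g\lesssim f$. Constants never depend on $\ve$, on the time $T$, or
on the quantity $A$ of Section 5.

Let $Z$ be the family consisting of $\pa_0,\dots,\pa_3$ and the three
components of $x\times\nabla$, and put
\[
|v|_m=\sum_{|\alpha|\le m}|Z^\alpha v|,\qquad
E_m[v](t)=\sum_{|\alpha|\le m}\|\pa\pa^\alpha v(t)\|.
\]
These fields span a Lie algebra and commute with $\dal_i$. The commutators
$[Z,\pa]$ are linear combinations of the $\pa_b$, so that
$|\pa v|_m\simeq\sum_{|\alpha|\le m}|\pa Z^\alpha v|$. For $r\le2$ we have
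$|v|_m\simeq\sum_{|\alpha|\le m}|\pa^\alpha v|$. As a smooth version of
$r(\pa_t+c_i\pa_r)$ we use
\[
D_i=\jb{x}\pa_t+c_i\,x\cdot\nabla .
\]
It commutes with $\pa_t$ and the rotations, while
$[\pa_a,D_i]=x_a\jb{x}^{-1}\pa_t+c_i\pa_a$ for $a\ge 1$. Therefore
\begin{equation}\label{comD}
|D_iv|_m\lesssim\sum_{|\alpha|\le m}|D_iZ^\alpha v|+|v|_m .
\end{equation}

For $t\ge0$ we put
\begin{gather*}
\rho=1+r,\qquad \tau=1+t+r,\qquad \sigma_i=1+|c_it-r|,\\
\Phi_i=\tau^{-1}\log(1+\tau/\sigma_i),\qquad \Psi_i=\rho^{-1}\sigma_i^{-1},
\end{gather*}
and $\sigma=\min_i\sigma_i$, $\Phi=\max_i\Phi_i$, $\Psi=\max_i\Psi_i$. Thus
\eqref{std0} and \eqref{std1} say that $|u_i|\lesssim\ve\Phi_i$ and
$|\pa u_i|\lesssim\ve\Psi_i$. We have
$\sigma_i\lesssim\tau\lesssim\rho+\sigma_i$, and
$\tau\lesssim\sigma_i+\sigma_j$ if $c_i\ne c_j$. For fixed $0<\mu\le1$,
\begin{equation}\label{wts}
\tau^{-2}\lesssim\Psi_i\lesssim\tau^{-1}\lesssim\Phi_i
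\lesssim\tau^{-1+\mu}\sigma_i^{-\mu}.
\end{equation}
Sources for $\dal_i$ will be compared with the weight
\[
W_i=\tau^{-2}K_i+\tau^{-1}\rho^{-3},\qquad
K_i=(\tau\sigma)^{-1/2}+\sum_{j:\,c_j\ne c_i}\sigma_j^{-3/2}.
\]
Solutions will be measured by
\[
[v]_{i,m,\delta}=\sup_{0\le t\le T,\ x}
\left(\frac{|v|_{m+2}+|D_iv|_m}{\tau^\delta\Phi_i}
+\frac{|\pa v|_m}{\sigma_i^\delta\Psi_i}\right).
\]
Throughout, $\delta$ is either $0$ or $1/4$. Note that the loss allowed for
$\pa v$ is only $\sigma_i^\delta$, not $\tau^\delta$.

Finally, $C_T(\Omega)$ denotes the set of smooth functions on
$(-\infty,T]\times\overline\Omega$ which vanish for $t\le0$, for large $|x|$,
and on $\pa\Omega$. The set $C_T(\R^3)$ is defined likewise, with no boundary
condition.

\section{Preliminaries}

As in \cite{KK}, we take local solvability as known (see \cite{ST86}, and also
\cite{KSS02G}). We use it in the following form. There are $\ve_1>0$ and an
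integer $m_0$ such that, for small $\ve$ and compatible data:
\begin{itemize}
\item the problem \eqref{eq}--\eqref{ic} has a smooth solution for a short time;
\item while $|u|+|U|\le\ve_1$, the solution is unique and its support spreads
with bounded speed;
\item a smooth solution on a bounded interval $[0,T_*)$ extends smoothly beyond
$T_*$ if $|u|+|U|\le\ve_1$ and $\sum_{|\alpha|\le m_0}\|\pa^\alpha u(t)\|$ is
bounded there.
\end{itemize}

For $\varphi\in C_0^\infty(\overline\Omega)$, with no boundary condition, we
have the Sobolev inequalities
\begin{equation}\label{Sob}
\|\varphi\|_{L^6(\Omega)}\lesssim\|\nabla\varphi\|,\qquad
\|\varphi\|_{L^\infty(\Omega)}\lesssim\|\nabla\varphi\|_{H^1(\Omega)}.
\end{equation}
In particular $\|\varphi\|_{L^2(\Omega_R)}\lesssim\|\nabla\varphi\|$ for fixed
$R$. The next two lemmas are routine consequences of elliptic regularity and
\eqref{LED}. Their proofs are in the appendix.

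\begin{lemma}\label{elliptic}
If $v$ is smooth and vanishes on $\pa\Omega$ and for large $|x|$, then
\[
E_m[v](t)\lesssim\sum_{j\le m}\|\pa\pa_t^jv(t)\|
+\sum_{|\alpha|\le m-1}\|\pa^\alpha\dal_iv(t)\|.
\]
\end{lemma}

\begin{lemma}\label{local}
Let ${\mathcal O}$ be admissible and $v\in C_T(\Omega)$. If $\dal_iv$ vanishes
for $r\ge2$ and $|\dal_iv|_{m+\ell+1}\le(1+t)^{\delta-1}$, then
$|v|_m\lesssim(1+t)^{\delta-1}$ for $r\le2$.
\end{lemma}

By a \emph{cell} we mean a set $I\times\overline{\Omega_2}$ or
$I\times\{R\le r\le R+1\}$, where $R\ge1$ and $I\subset[0,\infty)$ is a closed
interval of length one. Each weight of Section 2 varies by at most a fixed
factor on a cell.

\begin{lemma}\label{interp}
Let $0<j<n$. For every cell $S$ and every smooth $g$ on $S$,
\[
\sup_S|g|_j\le C\bigl(\sup_S|g|\bigr)^{1-j/n}\bigl(\sup_S|g|_n\bigr)^{j/n},
\]
where $C$ is independent of $S$.
\end{lemma}

\begin{proof}
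On $I\times\overline{\Omega_2}$, the quantity $\sup|g|_n$ is equivalent to the
$C^n$ norm. The coordinates $(t,r,\omega)$ identify any other cell with a
translate of $[0,1]^2\times S^2$. Since $r\ge1$ there, and
\begin{equation}\label{polar}
\pa_r=\omega\cdot\nabla,\qquad
\nabla=\omega\,\pa_r-r^{-1}\omega\times(x\times\nabla),
\end{equation}
$\sup|g|_n$ is equivalent to the $C^n$ norm on $[0,1]^2\times S^2$, uniformly
in $R$. So the claim is the Gagliardo--Nirenberg inequality
$\|g\|_{C^j}\lesssim\|g\|_{C^0}^{1-j/n}\|g\|_{C^n}^{j/n}$ (see \cite{Nir59}) on
two fixed compact sets.
\end{proof}

\section{Basic estimates}

We begin with the free equation of speed one. For the point $(t,x)$ at which
the solution is evaluated, and for a source point $(s,y)$ with $\lambda=|y|$,
we use the characteristic coordinates
\[
p=t+r,\quad q=t-r,\qquad \xi=s+\lambda,\quad \eta=s-\lambda .
\]
The quadrant $s,\lambda\ge0$ becomes $|\eta|\le\xi$. To a continuous function
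$w(s,\lambda)\ge0$ on this quadrant we attach the integrals
\begin{align*}
I(\xi)&=\int_{-\xi}^{\xi}\lambda w\,d\eta, &
M&=\frac1r\int_{|q|}^{p}I(\xi)\,d\xi,\\
J&=\int_{|q|}^\infty(\lambda w)\big|_{\eta=q}\,d\xi, &
J'&=\int_{|q|}^\infty\!\int_{-\xi}^{q}w\,d\eta\,d\xi .
\end{align*}

\begin{lemma}\label{formula}
Let $v\in C_T(\R^3)$, $g=(\pa_t^2-\Delta)v$, $0\le t\le T$ and $r>0$. If
$|g(s,y)|\le w(s,|y|)$, then $|v(t,x)|\le M$. If $|g(s,y)|_2\le w(s,|y|)$, then
also
\[
|\pa_p(rv)|\le M+I(p),\qquad |\pa_q(rv)|\le M+I(|q|)+J+J',
\]
where $\pa_p=\frac12(\pa_t+\pa_r)$ and $\pa_q=\frac12(\pa_t-\pa_r)$.
\end{lemma}

\begin{proof}
Fix $\omega$, and let $\bar g(s,\lambda,z)$ be the mean of $g(s,\lambda\theta)$
over the circle $\{\theta\in S^2:\theta\cdot\omega=z\}$. In Kirchhoff's formula
\[
v(t,x)=\frac1{4\pi}\int\frac{g(t-|x-y|,y)}{|x-y|}\,dy
\]
put $y=\lambda\theta$, and replace the variable $z=\theta\cdot\omega$ by
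$s=t-|x-y|$. Then
\[
z=\frac{r^2+\lambda^2-(t-s)^2}{2r\lambda},\qquad
dz=\frac{t-s}{r\lambda}\,ds .
\]
The range of integration is $|r-\lambda|\le t-s\le r+\lambda$, that is,
$\eta\le q\le\xi\le p$. Hence
\begin{equation}\label{John}
rv=\frac14\int_q^p\!\int_{-\infty}^q\lambda\,\bar g(s,\lambda,z)\,d\eta\,d\xi .
\end{equation}
The integrand vanishes unless $\eta\ge-\xi$, and then $\xi\ge|q|$. This gives
$|v|\le M$.

The integrand of \eqref{John} depends on $(p,q)$ only through $z$. We have
$\pa_tz=-(t-s)/(r\lambda)$ and $\pa_rz=1/\lambda-z/r$. Since $|z|\le1$ and
$|(t-s)-r|\le\lambda$, it follows that
\begin{equation}\label{dz}
|\pa_pz|\le\frac1r,\qquad|\pa_qz|\le\frac1r+\frac1\lambda .
\end{equation}
Next, $\pa_z\bigl((1-z^2)\pa_z\bar g\bigr)$ is the circular mean of
$\Delta_{S^2}g$. It is bounded by $w$, because $\Delta_{S^2}$ is the sum of the
squares of the rotations. Integrating from the nearer of the poles $z=\pm1$,
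where $(1-z^2)\pa_z\bar g$ vanishes, we get
$(1-z^2)|\pa_z\bar g|\le(1-|z|)w$. Thus
\begin{equation}\label{dg}
|\pa_z\bar g|\le w .
\end{equation}
In particular $\lambda\bar g$ has locally bounded derivatives in $p$ and $q$
for $r>0$, and we may differentiate \eqref{John}. By \eqref{dz} and \eqref{dg},
the derivative of the integrand contributes at most $M$ to $\pa_p(rv)$, and at
most $M+J'$ to $\pa_q(rv)$. The sides $\xi=p$, $\xi=q$ and $\eta=q$ contribute
at most $I(p)$, $I(|q|)$ and $J$, respectively.
\end{proof}

\begin{theorem}\label{free}
Let $v\in C_T(\R^3)$.

{\rm(i)} If $|\dal_iv|\le\tau^\delta W_i$, then $|v|\lesssim\tau^\delta\Phi_i$.

{\rm(ii)} If $|\dal_iv|_{m+2}\le\tau^\delta W_i$, then
$[v]_{i,m,\delta}\lesssim1$.
\end{theorem}

\begin{proof}
Rescaling time, we may assume $c_i=1$. We use Lemma \ref{formula} with
$w=\tau^\delta W_i$. At a source point,
\[
\tau=1+\xi,\qquad \rho=1+\tfrac12(\xi-\eta),\qquad
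\sigma_j=1+\tfrac12\bigl|(c_j-1)\xi+(c_j+1)\eta\bigr|,
\]
and $\lambda w\le\tau^{\delta-1}(K_i+\rho^{-2})$. We bound $\sigma^{-1/2}$ by
$\sum_j\sigma_j^{-1/2}$. Since $c_j+1\ne0$, we find
\begin{equation}\label{inc}
\int_{-\xi}^\xi(K_i+\rho^{-2})\,d\eta\lesssim1,\qquad
I(\xi)\lesssim(1+\xi)^{\delta-1}.
\end{equation}

Put $h=1+|q|$, so that $\tau\ge h$ in the integrals $J$ and $J'$. By
\eqref{inc},
\[
J'\lesssim\int_{h}^\infty\tau^{\delta-2}\,d\tau
+h^{\delta-1}\iint_{\eta\le q\le\xi}\rho^{-3}\,d\eta\,d\xi
\lesssim h^{\delta-1}.
\]
Along the line $\eta=q$, the functions $\rho^{-2}$ and $\sigma_j^{-3/2}$ with
$c_j\ne1$ have bounded integrals. They contribute $O(h^{\delta-1})$ to $J$.
There remain the terms $\tau^{\delta-3/2}\sigma_j^{-1/2}$. The part of the line
where $\sigma_j\ge h$ contributes at most
$h^{-1/2}\int_h^\infty\tau^{\delta-3/2}d\tau$. The part where $\sigma_j<h$ is
empty if $c_j=1$, and otherwise contributes $O(h^{\delta-3/2}h^{1/2})$. Thus
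$J\lesssim h^{\delta-1}$.

From now on the weights are evaluated at $(t,x)$, where $\tau=1+p$ and
$\sigma_i=h$. By \eqref{inc} and \eqref{wts},
\[
M\lesssim\tau^\delta r^{-1}\log(\tau/\sigma_i)\lesssim\tau^\delta\Phi_i
\lesssim\sigma_i^{\delta-1}.
\]
The middle inequality is clear for $r\ge\tau/4$. For $r\le\tau/4$ it holds
because $\tau-\sigma_i\le2r$, so that
$\log(\tau/\sigma_i)\le2r/\sigma_i\le4r/\tau$. This proves (i).

For (ii), part (i) applied to $Z^\alpha v$ gives
$|v|_{m+2}\lesssim\tau^\delta\Phi_i$. Lemma \ref{formula} and \eqref{polar}
then give
\begin{align*}
|D_iv|&\lesssim|\pa_p(rv)|+|v|_1\lesssim\tau^\delta\Phi_i,\\
\rho|\pa v|&\lesssim|\pa_p(rv)|+|\pa_q(rv)|+|v|_1\lesssim\sigma_i^{\delta-1}.
\end{align*}
The same bounds hold for $Z^\alpha v$ with $|\alpha|\le m$, and \eqref{comD}
finishes the proof.
\end{proof}

The obstacle costs derivatives. It will matter that the additional derivatives
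are required only of $\pa f$, and not of the source $f$ itself.

\begin{theorem}\label{ext}
Let ${\mathcal O}$ be admissible, $v\in C_T(\Omega)$ and $f=\dal_iv$. If
\[
|f|_{m+2}+|\pa f|_{m+\ell+4}\le\tau^\delta W_i,
\]
then $[v]_{i,m,\delta}\lesssim1$.
\end{theorem}

\begin{proof}
For $r\le2$, each of $\tau^\delta W_i$, $\tau^\delta\Phi_i$ and
$\sigma_i^\delta\Psi_i$ is comparable to $(1+t)^{\delta-1}$. Let
$v_0\in C_T(\R^3)$ solve $\dal_iv_0=\chi f$. We have
$|\pa^\alpha(\chi f)|\lesssim\tau^\delta W_i$ for $|\alpha|\le m+\ell+5$.
Theorem \ref{free} (i), applied to $\pa^\alpha v_0$, yields
$|v_0|_{m+\ell+5}\lesssim(1+t)^{\delta-1}$ for $r\le2$. Now
\[
\dal_i(v-\chi v_0)=(1-\chi^2)f-[\dal_i,\chi]v_0
\]
vanishes for $r\ge2$, and its derivatives up to order $m+\ell+4$ are
$O((1+t)^{\delta-1})$. By Lemma \ref{local},
\[
|v|_{m+3}\lesssim(1+t)^{\delta-1}\quad\text{for }r\le2,
\]
which proves the claim in that region. It also shows that
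$\dal_i(\chi v)=\chi f+[\dal_i,\chi]v$ satisfies
$|\dal_i(\chi v)|_{m+2}\lesssim\tau^\delta W_i$. Theorem \ref{free} (ii),
applied to $\chi v$, proves the claim for $r\ge2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $d=\ell+6$, and fix an integer $k\ge\max\{32d+4,\,m_0\}$. For the local
solution on $[0,T]$ we set
\[
A=A(T)=\ve+\sum_{i=1}^N[u_i]_{i,k,0},
\]
so that
\begin{equation}\label{low}
|u_i|_{k+2}+|D_iu_i|_k\le A\Phi_i,\qquad|\pa u_i|_k\le A\Psi_i .
\end{equation}
We shall find $A_0,C_0>0$, independent of $T$ and $\ve$, such that
\begin{equation}\label{goal}
A\le A_0\quad\Longrightarrow\quad A\le C_0(\ve+A^2).
\end{equation}
This suffices. Indeed, $A(T)$ is continuous and $A(0)\lesssim\ve$, so for small
$\ve$ we get $A(T)\le2C_0\ve$ as long as the solution exists. The solution is
then global by the continuation criterion, and \eqref{low} gives \eqref{std0}
and \eqref{std1}. In what follows $A$ is assumed to be small.

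\subsection{Estimates of the energy}
We evaluate $\gamma^{ab}$ along $u$ and put
\[
Pw=(\dal_iw_i)_{1\le i\le N}-\sum_{a,b}\gamma^{ab}\pa_a\pa_bw .
\]
By \eqref{F}, \eqref{low} and $\Phi^2+\Psi\lesssim\tau^{-1}$, we have
$|\gamma^{ab}|+|\pa\gamma^{ab}|\lesssim A(1+t)^{-1}$. Let $w$ vanish on
$\pa\Omega$ and for large $|x|$. We multiply $Pw$ by $\pa_tw$ and integrate by
parts, using \eqref{sym}. Each boundary term contains $\pa_tw=0$, and the
energy density
\[
|\pa_tw|^2+\sum_ic_i^2|\nabla w_i|^2
+\sum_{a,b\ge1}\pa_aw\cdot\gamma^{ab}\pa_bw
\]
is comparable to $|\pa w|^2$. This gives the usual inequality
\begin{equation}\label{energy}
\|\pa w(t)\|\lesssim\|\pa w(0)\|
+\int_0^t\Bigl(\|Pw(s)\|+\frac{A}{1+s}\|\pa w(s)\|\Bigr)ds .
\end{equation}

Let $n=2k-1$. Let $Y$ be either of the families $\pa$ and $Z$, and put
$E_Y(t)=\sum_{|\alpha|\le n}\|\pa Y^\alpha u(t)\|$. Then $E_Y(0)\lesssim\ve$.
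We claim that
\begin{equation}\label{comm}
\sum_{|\alpha|\le n}\|PY^\alpha u\|+\sum_{|\alpha|\le n-1}\|Y^\alpha F\|
\lesssim\frac{A}{1+t}E_Y(t).
\end{equation}
Expand $Y^\alpha F$ by the chain rule, or by Taylor's formula if $\alpha=0$. In
each term, all factors but one carry at most $k-1$ vector fields. By \eqref{F},
the term is therefore bounded by a multiple of
\[
\bigl(|U|_{k-1}+|u|_{k-1}^2\bigr)|Y^\beta U|\lesssim\frac{A}{1+t}|Y^\beta U|
\]
or of
\[
\bigl(|U|_{k-1}+|u|_{k-1}\bigr)^2|Y^\beta u|\lesssim A^2\Phi^2|Y^\beta u|,
\]
with $|\beta|\le|\alpha|$. Terms of the first kind obey \eqref{comm}, except
for $\gamma^{ab}Y^\alpha\pa_a\pa_bu$ with $|\alpha|=n$. In
$PY^\alpha u=Y^\alpha F-\sum\gamma^{ab}\pa_a\pa_bY^\alpha u$ these cancel, up
to the terms $\gamma^{ab}[Y^\alpha,\pa_a\pa_b]u$, which obey \eqref{comm}. For
the second kind, \eqref{wts} with $\mu=1/12$ gives
\[
\|\Phi(t)\|_{L^6}^6\lesssim\sum_j\int_0^\infty\tau^{-7/2}\sigma_j^{-1/2}\,dr
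\lesssim(1+t)^{-3}.
\]
By H\"older's inequality and \eqref{Sob},
$\|\Phi^2Y^\beta u\|\lesssim(1+t)^{-1}\|\nabla Y^\beta u\|$. This proves
\eqref{comm}.

First take $w=\pa_t^ju$, $j\le n$, in \eqref{energy}. Lemma \ref{elliptic} and
\eqref{comm} give
\[
E_\pa(t)\lesssim\ve+A\int_0^t\frac{E_\pa(s)}{1+s}\,ds+AE_\pa(t).
\]
We divide by $1+t$, take the supremum, and absorb the terms containing $A$.
The result is $E_\pa(t)\lesssim\ve(1+t)$.

Next take $w=\chi Z^\alpha u$, $|\alpha|\le n$. The functions
$[P,\chi]Z^\alpha u$ and $\pa((1-\chi)Z^\alpha u)$ are supported in $r\le2$ and
involve at most $n+1$ derivatives of $u$. By \eqref{Sob} their $L^2$ norms are
$O(E_\pa)$. Hence
\[
E_Z(t)\lesssim\ve(1+t)^2+A\int_0^t\frac{E_Z(s)}{1+s}\,ds,
\]
and in the same way $E_Z(t)\lesssim\ve(1+t)^2$. By \eqref{Sob} we conclude that
\begin{equation}\label{high}
|u|_{2k-2}\lesssim\ve(1+t)^2 .
\end{equation}
For $t\le1$ the support of $u$ lies in a fixed ball, where all weights are
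comparable to $1$. So \eqref{high} proves \eqref{goal} if $T\le1$, and we
assume $T\ge1$ from now on.

\subsection{Pointwise estimates, part 1}
Let $(g,\Theta)$ be one of the pairs $(Z^\alpha u_i,\Phi_i)$ with
$|\alpha|\le k+2$, or one of $(Z^\alpha D_iu_i,\Phi_i)$ and
$(Z^\alpha\pa u_i,\Psi_i)$ with $|\alpha|\le k$. By \eqref{low}, \eqref{high}
and \eqref{wts},
\[
|g|\le A\Theta,\qquad |g|_{k-4}\lesssim A\tau^4\Theta .
\]
The set $[0,T]\times\overline\Omega$ is a union of cells, so Lemma \ref{interp}
gives $|g|_{2d}\lesssim A\tau^{8d/(k-4)}\Theta$. By the choice of $k$,
\begin{equation}\label{mid}
\begin{split}
|u_i|_{k+2d+2}+|D_iu_i|_{k+2d}&\lesssim A\tau^{1/4}\Phi_i,\\
|\pa u_i|_{k+2d}&\lesssim A\tau^{1/4}\Psi_i .
\end{split}
\end{equation}

\subsection{Pointwise estimates, part 2}
We now estimate the nonlinearity. Let $m\le k+2d-1$. When $m$ vector fields are
distributed over a product, at most one factor receives more than $k-1$ of
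them. We use \eqref{mid} for that factor and \eqref{low} for the others, so the
loss $\tau^{1/4}$ occurs at most once.

Put $G_i=F_i(u,0)=O(|u|^3)$. By \eqref{wts} we have
$\Phi^3\lesssim\tau^{-5/2}\sigma^{-1/2}\le W_i$, and therefore
\begin{equation}\label{G}
|G_i|_{k+2d-1}\lesssim A^3\tau^{1/4}W_i,\qquad |G_i|_{k+2}\lesssim A^3W_i .
\end{equation}
The second bound uses only \eqref{low}.

\begin{lemma}\label{NL}
Let $m\le k+2d-1$, and suppose that
\begin{equation}\label{hyp}
|\pa u_j|_{m+1}\lesssim A\tau^\delta\sigma_j^{1/4}\Psi_j\qquad(1\le j\le N).
\end{equation}
Then $|F_i-G_i|_m+|\pa G_i|_m\lesssim A^2\tau^\delta W_i$.
\end{lemma}

\begin{proof}
Write $F_i-G_i=Q_i+H_i$. By Taylor's formula, $H_i$ and $\pa G_i$ are sums of
cubic monomials in $(u,U)$, each containing a component of $U$, with
coefficients smooth in $(u,U)$. Thus
\begin{equation}\label{crude}
|Q_i|_m\lesssim A^2\tau^{1/4}\Psi^2,\qquad
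|H_i|_m+|\pa G_i|_m\lesssim A^3\tau^{1/4}\Phi^2\Psi .
\end{equation}

Let $c_*=\min_jc_j$, and suppose first that $r\le1+c_*t/2$. Then
$\sigma\simeq\tau$, and both bounds in \eqref{crude} are
$O(A^2\tau^{-7/4}\rho^{-2})$. This is enough, since
\[
\tau^{-7/4}\rho^{-2}\le(\tau^{-3})^{1/3}(\tau^{-1}\rho^{-3})^{2/3}\lesssim W_i .
\]

Suppose now that $r\ge1+c_*t/2$. Then $r\simeq\tau$, and \eqref{wts} with
$\mu=1/8$ gives
\begin{equation}\label{good}
\tau^{1/4}\Phi^2\Psi\lesssim\tau^{-5/2}\sigma^{-1}\le W_i .
\end{equation}
This disposes of $H_i$ and $\pa G_i$. The form $Q_i$ is a linear combination of
products of a component of $U_j$ and a component of $U_l$. We sort them into
three groups.

\emph{Terms with $c_j\ne c_l$.} Here $\sigma_j+\sigma_l\gtrsim\tau$, so
$\Psi_j\Psi_l\lesssim\tau^{-2}\Psi\lesssim\Phi^2\Psi$, and \eqref{good}
applies.

\emph{Terms with $c_j=c_l\ne c_i$.} For these we use \eqref{hyp} in place of
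\eqref{mid}. We get the bound
$A^2\tau^{\delta-2}\sigma_j^{-7/4}\le A^2\tau^\delta W_i$.

\emph{Terms with $c_j=c_l=c_i$.} Call their sum $Q_i^0(U)$, and let
$X=(1,-\omega/c_i)$. For $c_j=c_i$ put
\[
\widetilde U_j=\bigl((X_b\pa_tu_j)_b,(X_aX_b\pa_t^2u_j)_{a,b}\bigr),\qquad
e_b=\pa_bu_j-X_b\pa_tu_j .
\]
Then $e_0=0$, and \eqref{polar} gives
\[
r\,(e_1,e_2,e_3)=\frac{\omega}{c_i}\bigl(D_ju_j-(\jb{x}-r)\pa_tu_j\bigr)
-\omega\times(x\times\nabla u_j).
\]
Moreover,
\[
\pa_a\pa_bu_j-X_aX_b\pa_t^2u_j=\pa_ae_b+X_b\pa_te_a+(\pa_aX_b)\pa_tu_j .
\]
Since $r\ge1$, it follows for every $m'\le m$ that
\begin{align*}
|U_j-\widetilde U_j|_{m'}&\lesssim r^{-1}\bigl(|D_ju_j|_{m'+1}+|u_j|_{m'+2}\bigr),\\
|U_j+\widetilde U_j|_{m'}&\lesssim|\pa u_j|_{m'+1}.
\end{align*}
The null condition gives $Q_i^0(\widetilde U)=0$. Hence
$Q_i^0(U)=Q_i^0(U)-Q_i^0(\widetilde U)$ is a bilinear form in $U-\widetilde U$
and $U+\widetilde U$ (compare \cite{LNS}). Consequently
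\[
|Q_i^0|_m\lesssim A^2\tau^{1/4}r^{-1}\Phi\Psi\lesssim A^2\tau^{1/4}\Phi^2\Psi,
\]
and \eqref{good} applies once more.
\end{proof}

\subsection{Pointwise estimates, the final part}
Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le1/2$ and $\zeta=1$ for
$t\ge1$. We apply Theorem \ref{ext} to $\zeta u_i\in C_T(\Omega)$, and use
\eqref{high} for $t\le1$. Since $\ell+4=d-2$ and $k+2d+1\le2k-2$, we obtain
\begin{equation}\label{lin}
[u_i]_{i,m,\delta}\lesssim\ve
+\sup_{[0,T]\times\Omega}\frac{|F_i|_{m+2}+|\pa F_i|_{m+d-2}}{\tau^\delta W_i}
\qquad(m\le k+d).
\end{equation}

First let $\delta=1/4$. By \eqref{mid}, the hypothesis \eqref{hyp} holds with
$m=k+2d-1$. Lemma \ref{NL} and \eqref{G} give
$|F_i|_{k+2d-1}\lesssim A^2\tau^{1/4}W_i$. Then \eqref{lin} with $m=k+d$ yields
\[
|\pa u_i|_{k+d}\lesssim(\ve+A^2)\sigma_i^{1/4}\Psi_i
\lesssim A\sigma_i^{1/4}\Psi_i .
\]

This is \eqref{hyp} with $\delta=0$ and $m=k+d-1$. Hence Lemma \ref{NL} and
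\eqref{G} give
\begin{align*}
|F_i|_{k+2}+|\pa F_i|_{k+d-2}
&\lesssim|G_i|_{k+2}+|F_i-G_i|_{k+d-1}+|\pa G_i|_{k+d-1}\\
&\lesssim A^2W_i .
\end{align*}
Now \eqref{lin} with $m=k$ and $\delta=0$ yields
$[u_i]_{i,k,0}\lesssim\ve+A^2$. This proves \eqref{goal}, and with it Theorem
\ref{main}. \qed

\subsection{Concluding remark}
Admissibility entered only through Lemma \ref{local}, and the null condition
only through the last case of Lemma \ref{NL}. Neither was needed for the
energy. The exponent $2$ in \eqref{high} plays no special role: any exponent
independent of $k$ would serve, with a larger $k$.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

Both proofs use elliptic regularity up to the boundary (see
\cite[Chapter 8]{GT}). If $\varphi$ is smooth and vanishes on $\pa\Omega$,
then for $n\ge1$ and $R\ge2$,
\begin{equation}\label{ell}
\|\varphi\|_{H^{n+1}(\Omega_R)}\lesssim
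\|\Delta\varphi\|_{H^{n-1}(\Omega_{R+1})}+\|\varphi\|_{L^2(\Omega_{R+1})}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Let $\varphi\in C_0^\infty(\overline\Omega)$ vanish on $\pa\Omega$. By
Plancherel's theorem,
$\|\nabla^2(\chi\varphi)\|_{H^{n-1}}\lesssim\|\Delta(\chi\varphi)\|_{H^{n-1}}$.
Together with \eqref{ell} for $R=2$ and \eqref{Sob}, this gives
$\|\nabla\varphi\|_{H^n}\lesssim\|\Delta\varphi\|_{H^{n-1}}+\|\nabla\varphi\|$
on $\Omega$. Taking $\varphi=\pa_t^jv$ and using
$c_i^2\Delta=\pa_t^2-\dal_i$, we get
\[
\|\pa\pa_t^jv\|_{H^n}\lesssim\|\pa\pa_t^{j+1}v\|_{H^{n-1}}+\|\pa\pa_t^jv\|
+\|\pa_t^j\dal_iv\|_{H^{n-1}} .
\]
Induction on $n$, for $j+n\le m$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Choose $\zeta_0\in C_0^\infty((-1,1))$ whose integer translates sum to $1$.
Then $v=\sum_{n\ge0}v_n$, where $v_n\in C_T(\Omega)$ solves
$\dal_iv_n=\zeta_0(t-n)\dal_iv$. These solutions are smooth because their
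sources are smooth and vanish for $t\le0$. We have $v_n=0$ for $t\le n-1$. For
$t\le n+1$, the function $v_n(t)$ is supported in $r\le2+2c_i$, and the energy
inequality for $\pa_t^jv_n$ together with Lemma \ref{elliptic} gives
\begin{equation}\label{En}
E_{m+\ell+1}[v_n](t)\lesssim(1+n)^{\delta-1}.
\end{equation}
For $t\ge n+1$, each $\pa_t^jv_n$ is a smooth solution of the homogeneous
Dirichlet problem. We use in turn Sobolev's inequality, \eqref{ell} repeatedly
with $c_i^2\Delta\pa_t^jv_n=\pa_t^{j+2}v_n$, and \eqref{LED} from the time
$n+1$ on. In view of \eqref{En} and \eqref{Sob}, we obtain
\begin{align*}
\sup_{r\le2}|v_n(t)|_m
&\lesssim\sum_{|\alpha|\le m+2}\|\pa^\alpha v_n(t)\|_{L^2(\Omega_2)}\\
&\lesssim\sum_{j\le m+1}\sum_{|\alpha|\le1}
\|\pa^\alpha\pa_t^jv_n(t)\|_{L^2(\Omega_{m+3})}
\lesssim e^{-\kappa(t-n)}(1+n)^{\delta-1}.
\end{align*}
For $|t-n|\le1$ the final bound follows directly from \eqref{En} and
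\eqref{Sob}. Summation over $0\le n\le t+1$ proves the lemma.
\end{proof}

\end{document}
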